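\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\bf S}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}

\begin{document}

\title[Non-proper lightlike isometry groups]{A Ferrand--Obata theorem for lightlike manifolds, and the local models of non-proper isometric actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
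The lightcone of Minkowski space is known to be rigid with respect to non-proper isometric actions of semisimple Lie groups. We treat arbitrary groups. Consider a generic lightlike manifold of dimension at least $4$ whose space of null leaves is a manifold. If its isometry group acts non-properly, then it is an open subset of the lightcone, the group acts linearly, and the metric is asymptotic to the standard one at the vertex. For an arbitrary lightlike metric, we find all the local models which prevent, on an open set, the existence of an invariant Riemannian metric. This describes the non-proper homogeneous lightlike spaces of all Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf lightlike} metric on a manifold $M$ of dimension $n+1$ is a field $h$ of positive semi-definite quadratic forms with one-dimensional kernel. All objects in this article are $C^\infty$, and the isometry group $\Iso(M,h)$ carries the $C^\infty$ topology. A sequence of isometries is {\it divergent} if it has no convergent subsequence. The action is {\bf non-proper} if there are a divergent sequence $(f_k)$ and points $p_k$ such that $(p_k)$ and $(f_k(p_k))$ both converge.

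\subsubsection{The shape operator}
The kernel of $h$ is tangent to the {\it characteristic foliation} $\cN$, whose leaves are the {\it null leaves}. The metric makes $Q=TM/T\cN$ a Euclidean bundle of rank $n$, with scalar product $\langle\ ,\ \rangle$. If $X$ is a nowhere vanishing vector field tangent to $\cN$, the formula
$$L_Xh=2\langle S\,\cdot\,,\cdot\,\rangle$$
defines a symmetric endomorphism $S$ of $Q$, the {\bf shape operator}. Multiplying $X$ by a function multiplies $S$ by the same function. A point is {\it umbilic} if $S$ is scalar there.

Following \cite{BZ}, we call $h$ {\bf generic} if $S$ is everywhere invertible. We call $(M,h)$ {\bf simple} if the null leaves are the fibres of a submersion $\pi$ onto a Hausdorff manifold $L$. In that case $h$ amounts to a curve of Euclidean structures on each tangent space of $L$, that is, to a generalized conformal structure in the sense of \cite{BZ}.

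\subsection{Motivations}

\subsubsection{Rigidity of the lightcone}
Let $(Co^{n+1},h_0)$ be the future lightcone of $\R^{1,n+1}$, with its induced metric. The group $O^+(1,n+1)$ acts on it transitively, and the isotropy is the non-compact group $Euc_n=O(n)\ltimes\R^n$. E.~Bekkara, Frances and Zeghib \cite{BFZ} proved that this example is essentially unique among actions of semisimple groups. If such a group has finite center and no local factor $SL(2,\R)$, and acts locally faithfully, isometrically and non-properly on a lightlike manifold, then one of its orbits is, up to a finite cover, the product of a lightcone with a Riemannian manifold.

Their proof rests on root spaces, and they present the semisimple case as a first step. Our aim is to remove all assumptions on the group, which may be solvable, discrete or infinite-dimensional.

\subsubsection{Conformal geometry}
Given a conformal Riemannian manifold $(L,c)$, the bundle of all scalar products in the class $c$ carries a tautological lightlike metric. This {\it cone over $(L,c)$} is simple, generic and everywhere umbilic, and its isometry group is the conformal group of $(L,c)$. The cone over the round sphere $\Sph^n$ is $Co^{n+1}$. Our problem therefore contains the one solved by the {\it Ferrand--Obata theorem} \cite{Fe1,Ob}: a closed connected Riemannian manifold of dimension $n\geq 3$ with non-compact conformal group is conformally diffeomorphic to the round sphere.

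\subsection{Three families of examples}

\subsubsection{Basic metrics}
The metric is {\it basic} if $S=0$. It is then locally the pull-back of a Riemannian metric, and every vector field tangent to $\cN$ is a Killing field.

\subsubsection{Deformed lightcones}\label{deformed}
Let $n\geq3$. Write $\R^{1,n+1}=\R^{1,n-1}\times\R^2$, and put $\eta=y_1dy_2-y_2dy_1$, where $y_1,y_2$ are the last two coordinates. The metric $h=h_0+\eta^2$ on $Co^{n+1}$ is lightlike and simple. It is generic, because $\frac12L_Xh=h_0+2\eta^2$ for the Euler field $X$. The group $O^+(1,n-1)$ acts isometrically and non-properly. However, no point with $(y_1,y_2)\neq0$ is umbilic, so $h$ is nowhere locally isometric to $h_0$. Thus non-properness does not determine the metric, in contrast with the conformal case.

\subsubsection{Jet spaces}\label{jets}
For $r\geq0$, let $J^r$ be the space of $r$-jets of real functions of one variable, with coordinates $(x,y_0,\ldots,y_r)$. Each function $\varphi(x)$ defines a vector field $\xi_\varphi=\sum_i\varphi^{(i)}(x)\partial_{y_i}$. It preserves $dx$ and the forms $\omega_i=dy_i-y_{i+1}dx$, $0\leq i<r$.

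For $r\geq1$, let $J^r_*$ be the space of $r$-jets at $0$ of curves in $\R$ with positive velocity, with coordinates $(x,x_1,\ldots,x_r)$, $x_1>0$. The group $\operatorname{Diff}^+(\R)$ acts on it, and here $\xi_\varphi$ denotes the field induced by $\varphi(x)\partial_x$. It preserves the forms $\omega_i=(L_\Delta)^i(dx/x_1)$, $0\leq i<r$.

The symbol $\Delta$ stands for the total derivative, which is $\partial_x+\sum y_{i+1}\partial_{y_i}$ in the first case and $x_1\partial_x+\sum x_{i+1}\partial_{x_i}$ in the second. In both cases, $\Delta$ identifies the space of $(r+1)$-jets, equivariantly, with a bundle of affine lines in the tangent bundle of the space of $r$-jets.

Let $r\geq1$, $l\geq 0$, and let $z$ be the coordinate of $\R^l$. A metric {\bf of jet type} is either
\begin{itemize}
\item on $J^r\times\R^l$, a positive definite quadratic form in $dx$, the $\omega_i$ and the $dz_j$, with coefficients depending only on $(x,z)$; or
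\item on $J^r_*\times\R^l$, a positive definite quadratic form in the $\omega_i$ and the $dz_j$, with coefficients depending only on $z$.
\end{itemize}
Such a metric is lightlike, its kernel is the direction of the last jet coordinate, and all the $\xi_\varphi$ are Killing fields. For instance $dx^2+\sum\omega_i^2$ on $J^r$ is homogeneous, with non-compact isotropy, under a nilpotent Lie group. This group is generated by $\partial_x$ and the $\xi_\varphi$ with $\varphi$ polynomial of degree at most $r+1$.

\subsection{Statement of results}

Although non-properness does not determine the metric, it does determine the action. This is our main result.

\begin{theorem}\label{main}
Let $(M,h)$ be a connected, simple, generic lightlike manifold of dimension $n+1\geq4$. Assume that $G=\Iso(M,h)$ acts non-properly. Then $M$ can be identified, by a diffeomorphism, with an open subset of $Co^{n+1}$, in such a way that:
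\begin{itemize}
\item $G$ is a closed subgroup of $O^+(1,n+1)$, acting linearly.
\item $M$ meets each generator of the cone along one null leaf. These leaves, with at most one exception, reach the vertex.
\item The eigenvalues of $h$ with respect to $h_0$ at $v\in M$ tend to $1$ as $v$ tends to the vertex.
\end{itemize}
\end{theorem}

No compactness or completeness is assumed. Dimension $3$ has to be excluded, because $dx^2+\omega_0^2$ on $J^1$ is simple and generic.

\begin{cor}\label{cocompact}
Let $(M,h)$ be connected, simple and generic, of dimension $n+1\geq 4$.
\begin{enumerate}
\item If $\Iso(M,h)$ acts non-properly and cocompactly, then $(M,h)$ is isometric to $(Co^{n+1},h_0)$.
\item If $L$ is compact and $S$ is definite, then either $\Iso(M,h)$ is compact, or the conclusions of Theorem \ref{main} hold.
\end{enumerate}
\end{cor}

For cones over conformal manifolds, the second point is the Ferrand--Obata theorem.

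Our second result makes no assumption on the metric. It applies in particular to any group of isometries.

\begin{theorem}\label{models}
Let $\cP$ be a pseudogroup of local isometries of a lightlike manifold $(M,h)$. There are disjoint $\cP$-invariant open sets $M_1$ and $M_2$, with dense union, such that $\cP$ preserves a Riemannian metric on $M_1$, and every point of $M_2$ has a neighbourhood on which $h$ is
\begin{enumerate}
\item basic; or
\item isometric to an open subset of a space of jet type; or
\item isometric to an open subset of a product $Co^{k+1}\times N$, where $k\geq2$ and $N$ is Riemannian.
\end{enumerate}
\end{theorem}

No model can be removed from this list. At every point of each of them, some Killing field vanishes with a non-zero nilpotent derivative. For jet type, take $\varphi$ with a zero of order $r+1$.

\begin{cor}\label{homogeneous}
Let a Lie group $G$ act transitively and isometrically on a connected lightlike manifold $(M,h)$, preserving no Riemannian metric. Then $h$ is basic, or $h$ is locally of jet type, or $(M,h)$ is globally isometric to $Co^{k+1}\times N$, where $k\geq2$ and $N$ is a homogeneous Riemannian manifold.
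\end{cor}

In particular, among these homogeneous spaces, the products $Co^{k+1}\times N$ with $k\geq3$ are the only ones whose local Killing algebra is finite-dimensional. Our methods also give a short proof of the following statement on closed manifolds.

\begin{theorem}\label{compact}
If the shape operator of a closed connected lightlike manifold has rank at least $3$ everywhere, then the isometry group is a compact Lie group. This fails with $2$ in place of $3$.
\end{theorem}

\subsection{Earlier work}
The Ferrand--Obata theorem has been extended to non-compact manifolds and CR structures \cite{Fe2,Sc}, and to rank one parabolic geometries \cite{Fr}. In Theorem \ref{main} no such geometry is given. Most of the work consists in constructing a smooth invariant conformal structure on $L$, and the classical theorem is used only at the end.

S.~Bekkara and Zeghib \cite{BZ} proved that generic lightlike metrics of dimension at least $4$ have an infinitesimal rigidity of Liouville type. Lemma \ref{parallelism} is a variant of their result. Cartan geometries modelled on the lightcone are studied in \cite{Pa,MP}, and invariant screens of lightlike hypersurfaces in \cite{AG}. The proof of Theorem \ref{models} follows the spirit of \'E.~Cartan's equivalence method, which Nurowski and Robinson \cite{NR} applied to lightlike metrics in dimension $3$. Homogeneous spaces whose isotropy algebra is that of $Euc_n$ appear in the classification of Figueroa-O'Farrill and Prohazka \cite{FP}.

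\section{Preliminaries}

In this section $X$ is a nowhere vanishing field tangent to $\cN$, and our constructions depend only on $(h,X)$. Where $S\neq0$, the condition $\tr S^2=1$ determines $X$ up to sign, so that isometries preserve $\pm X$. Where $S$ is definite, one may use the condition $\tr S=n$ instead. In local coordinates $(t,x)$ with $X=\partial_t$, we have $h=h_{ij}(t,x)dx^idx^j$, and an isometry preserving $X$ reads
$$f(t,x)=(t+\tau(x),\psi(x)).$$

\subsection{Screens}
A {\it screen} at $p$ is a linear form $\theta$ on $T_pM$ with $\theta(X)=1$. The screens form an affine bundle $\cA$, whose direction is $Q^*\simeq Q$. A section $\theta$ of $\cA$ gives a Riemannian metric $h+\theta^2$.

Let $T$ be a section of a tensor bundle of $Q$, and let $\theta$ be a screen at $p$. Choose a hypersurface $\Sigma$ tangent to $\ker\theta$ at $p$. Then $T$ restricts to a tensor on the Riemannian manifold $(\Sigma,h)$, and we denote its covariant derivative at $p$ by $\nabla^\theta T$. Endomorphisms of $Q$ act on tensors as derivations, and we denote this action by a dot. We put
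$$\dot T=L_XT+S\cdot T,\qquad (a\wedge b)(w)=\langle a,w\rangle b-\langle b,w\rangle a.$$

\begin{lemma}\label{variation}
The tensor $\nabla^\theta T$ does not depend on $\Sigma$, and for $a,v\in Q_p$,
$$\nabla_v^{\theta-a}T-\nabla_v^\theta T=\langle a,v\rangle\,\dot T+(a\wedge Sv)\cdot T.$$
\end{lemma}

\begin{proof}
Take coordinates centred at $p$ with $\theta=dt$. Replace $\{t=0\}$ by $\{t=u(x)\}$, where $u(0)=0$ and $d_0u=a$. The derivative along $v$ of the components of $T$ increases by $\langle a,v\rangle L_XT$, and that of the metric increases by $2\langle a,v\rangle\langle S\,\cdot,\cdot\rangle$. Hence the Christoffel symbol $\Gamma(v,w)$ increases by
$$\langle a,v\rangle Sw+\langle a,w\rangle Sv-\langle Sv,w\rangle a=\big(\langle a,v\rangle S+a\wedge Sv\big)w.\qedhere$$
\end{proof}

\begin{lemma}\label{algebra}
Assume that $S\neq0$ at $p$, and that $\nabla^{\theta-a}S=\nabla^\theta S$ for some $a\neq0$. Then one of the following holds at $p$.
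\begin{itemize}
\item[(I)] $S$ is a multiple of the orthogonal projection on a subspace $E$ which contains $a$ and has dimension at least $2$. Moreover $L_XS=0$.
\item[(II)] The form $\langle S\,\cdot,\cdot\rangle$ vanishes on the hyperplane $a^\perp$. In particular $S$ has rank at most $2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\langle a,v\rangle L_XS+[a\wedge Sv,S]=0$ for all $v$. If (II) fails, then $Sv\notin\R a$ for a dense set of $v\in a^\perp$. For such a $v$, the operator $S$ commutes with $a\wedge Sv$. It therefore preserves the plane spanned by $a$ and $Sv$ and commutes with its rotations, so it is scalar on this plane. Thus $Sa=\lambda a$ for some $\lambda$, and $S^2v=\lambda Sv$. It follows that $S^2=\lambda S$, with $\lambda\neq0$ since $S\neq 0$. Taking $v=a$ gives $L_XS=0$.
\end{proof}

\begin{cor}\label{screen}
On the open set where $S$ has rank at least $3$ and is not a multiple of a projection, there is a smooth screen which is invariant under local isometries preserving $X$. The associated Riemannian metric does not depend on the sign of $X$.
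\end{cor}

\begin{proof}
On this set the affine map $\theta\mapsto\nabla^\theta S$ is injective. Take the screen which minimizes its norm.
\end{proof}

\subsection{A parallelism}
Let $P$ be the principal $Euc_n$-bundle of frames $(X,e_1,\ldots,e_n)$, where the $e_i$ are orthonormal for $h$. When $X$ is only defined up to sign, we allow both signs.

\begin{lemma}\label{parallelism}
Assume that $S$ has rank at least $3$ everywhere. Then $P$ has a parallelism which is preserved by local isometries preserving $X$, and which depends continuously on $(h,X)$ for the $C^\infty$ topology. If $M$ is connected and $X$ is normalized as above, $\Iso(M,h)$ is a Lie group acting freely and properly on $P$.
\end{lemma}

\begin{proof}
Put $b=\langle S\,\cdot,\cdot\rangle$. Fix a frame at $p$, and consider the hypersurfaces $\Sigma$ tangent at $p$ to the span of the $e_i$. If one of them is $\{t=0\}$, the others are $\{t=u(x)\}$ with $u=O(|x|^2)$. Passing to such a graph changes the induced metric by $2ub+O(|x|^3)$. Up to a conventional sign, it therefore changes the curvature tensor at $p$ by
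$$C_{ijkl}=A_{ik}b_{jl}+A_{jl}b_{ik}-A_{il}b_{jk}-A_{jk}b_{il},$$
where $A$ is the Hessian of $u$.

The map $A\mapsto C$ is injective. Indeed, diagonalize $b$, with entries $b_i$ such that $b_1b_2b_3\neq0$, and assume $C=0$. For $i\neq j$, choose $k\leq3$ different from $i$ and $j$. Then $C_{ikjk}=A_{ij}b_k$, so $A_{ij}=0$. We also have $A_{ii}b_j+A_{jj}b_i=0$ for $i\neq j$. This gives $A_{ii}=0$, first for $i\leq3$ and then for all $i$.

Consequently, exactly one $2$-jet of $\Sigma$ minimizes the norm of the curvature at $p$. On a hypersurface with this $2$-jet, extend the $e_i$ by parallel transport along the geodesics from $p$. Then push them by the flow of $X$ and orthonormalize them. We get a local section of $P$, whose tangent space at the given frame depends only on that frame. The lifts of $X,e_1,\ldots,e_n$ to these tangent spaces, together with the fundamental vector fields of $P$, form a parallelism. It is a smooth function of a finite jet of $(h,X)$.

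The group $\Iso(M,h)$ is the closed group of those automorphisms of the parallelism which are lifts of isometries. Since $P$ has finitely many components, permuted transitively by the structure group, it is a Lie group acting freely \cite[Theorem I.3.2]{Ko}. It acts properly because it is a closed group of isometries of the Riemannian metric defined by the parallelism.
\end{proof}

\section{A key fact on divergent sequences}

In this section and the next, $(M,h)$ is connected, simple and generic, $n\geq3$, and $G=\Iso(M,h)$. If $M$ has no umbilic point, then $G$ preserves a Riemannian metric by Corollary \ref{screen}, and acts properly. If there is an umbilic point, $S$ is definite everywhere, by connectedness. {\it We therefore assume that $S$ is definite, and normalize $X$ by $\tr S=n$.} The field $X$ is then $G$-invariant. We write $\psi,\psi_k$ for the diffeomorphisms of $L$ induced by $f,f_k\in G$.

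\subsection{Densities}
For $p\in M$, the scalar product $h_p$ defines a positive density on $T_{\pi(p)}L$. The flow of $X$ multiplies it by $e^{nt}$. In this way $M$ becomes an open subset of the bundle $\widehat M$ of positive densities of $L$, meeting each fibre along an interval. The action of $G$ is the restriction of the natural action of $\operatorname{Diff}(L)$ on $\widehat M$.

A section $\nu$ of $\widehat M$ gives coordinates in which $(t,x)$ is the density $e^{nt}\nu_x$. Then $X=\partial_t$, and
$$f(t,x)=(t+\tau(x),\psi(x)),\qquad \psi^*\nu=e^{-n\tau}\nu .$$
By a partition of unity, every point of $M$ lies on a global section contained in $M$. If $L$ is compact, $\nu$ and $\psi^*\nu$ have the same total mass, so $\tau$ vanishes somewhere. We record this as follows.

\begin{lemma}\label{meet}
If $L$ is compact, every section of $M\to L$ meets its image under any $f\in G$.
\end{lemma}

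\subsection{Blowing up a sequence of isometries}
The key fact is that non-proper sequences look, at a small scale, like inversions.

\begin{proposition}\label{key}
Let $(f_k)$ be a divergent sequence of $G$, and assume that $p_k\to p$ and $f_k(p_k)\to q$. Then $p$ and $q$ are umbilic. After extraction, there are closed balls $B_k$ and $B'_k$ in $L$, shrinking to $\pi(p)$ and $\pi(q)$, such that $\psi_k$ maps $L\setminus B_k$ onto the interior of $B'_k$.
\end{proposition}

\begin{proof}
Choose coordinates $(t,x)$ centred at $p$, such that $X=\partial_t$, $x$ comes from a chart of $L$, and $h_{ij}(0,0)=\delta_{ij}$. Do the same at $q$, and call the coefficients $h'_{ij}$. Translate these charts slightly, so that $p_k$ and $f_k(p_k)$ are at the origin. Then $f_k=(t+\tau_k,\psi_k)$, and we may assume that $d_0\psi_k$ tends to an orthogonal matrix. Since $G$ acts properly on $P$, the numbers $|d_0\tau_k|$ tend to infinity. Let $r_k$ be their inverses.

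In both charts put $x=r_ky$, and replace $h$ by $r_k^{-2}h$. This changes neither $X$ nor the isometries. On some $(-\epsilon,\epsilon)\times\R^n$, the rescaled metrics converge in $C^\infty_{loc}$ to
$$h_\infty=h_{ij}(t,0)dy^idy^j\quad\text{and}\quad h'_\infty=h'_{ij}(t,0)dy^idy^j .$$
The parallelisms of Lemma \ref{parallelism} converge too. In the new coordinates the differential of $f_k$ at the origin is bounded, and we may assume that it converges. The lift of $f_k$ to $P$ commutes with the flows of the parallelism. Hence $f_k$ converges smoothly, near the origin, to a local isometry $f_\infty=(t+\tau_\infty,\psi_\infty)$ from $h_\infty$ to $h'_\infty$, with $|d_0\tau_\infty|=1$.

Suppose that a point $(t,0)$, with $t$ small, is not umbilic for $h_\infty$. Then its image $(t,0)$ is not umbilic for $h'_\infty$. The map $(t,y)\mapsto(t,-y)$ preserves both metrics, so the screens of Corollary \ref{screen} at these two points are equal to $dt$. But $f_\infty^*dt=dt+d\tau_\infty\neq dt$, a contradiction. Thus $p$ and $q$ are umbilic and, after decreasing $\epsilon$,
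$$h_\infty=h'_\infty=e^{2t}|dy|^2 .$$

It follows that $\psi_\infty$ is conformal, with the non-constant dilation factor $e^{-\tau_\infty}$. By Liouville's theorem, it is the inversion in a sphere $\Sigma$ followed by a Euclidean isometry. We have $\Sigma=\{\tau_\infty=0\}$, so $0\in\Sigma$. Therefore $f_\infty$ extends isometrically to a connected neighbourhood $\Omega$ of $\{0\}\times\Sigma$, with values in $(-\epsilon,\epsilon)\times\R^n$.

The convergence $f_k\to f_\infty$ holds on all of $\Omega$. Indeed, join a frame at the origin to a frame at a given point of $\Omega$ by a broken integral curve of the limit parallelism, lying over $\Omega$. Its image under $f_\infty$ is a curve of the same kind. Both are limits of the corresponding curves of the rescaled metrics, and $f_k$ maps the first of these to the second. So the $1$-jets converge at the end point, and the convergence is smooth near it, as before.

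For large $k$, the hypersurface $\psi_k(\Sigma)$ is thus $C^1$-close to the round sphere $\psi_\infty(\Sigma)$, and $\psi_k$ sends the outer side of $\Sigma$ to the inner side of $\psi_k(\Sigma)$. Let $B_k,B'_k\subset L$ be the balls bounded by these two spheres in the charts. Their diameters are $O(r_k)$. Each sphere separates $L$ into exactly two components, and $\psi_k$ is a homeomorphism of $L$. The conclusion follows.
\end{proof}

We say that $(f_k)$ has {\it poles} $x_-,x_+\in L$ if $\psi_k\to x_+$ locally uniformly on $L\setminus\{x_-\}$, and $\psi_k^{-1}\to x_-$ locally uniformly on $L\setminus\{x_+\}$. The two poles may coincide.

\begin{cor}\label{poles}
Assume that $G$ acts non-properly. Then $L$ is compact, and every divergent sequence has a subsequence with poles. All points of $M$ lying over a pole are umbilic.
\end{cor}

\begin{proof}
By Proposition \ref{key}, $L=B_k\cup\psi_k^{-1}(B'_k)$ is compact. Let $(f_k)$ be any divergent sequence, and $\nu$ any section of $M\to L$. By Lemma \ref{meet}, Proposition \ref{key} applies to a subsequence, with $p$ and $q$ in $\nu(L)$. This subsequence has poles $\pi(p)$ and $\pi(q)$. If $(f_k)$ already had poles $x_\pm$, we get $p=\nu(x_-)$ and $q=\nu(x_+)$. Since $\nu$ is arbitrary, this proves the last assertion.
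\end{proof}

\section{Proof of Theorem \ref{main}}

We assume that $G$ acts non-properly. We shall construct a conformal structure on $L$ as the limit of the conformal classes of $h$ when $t\to-\infty$. It will be $G$-invariant by its very definition, so a single isometry suffices to prove that it exists and is smooth. Call $f\in G$ {\it unbounded} if the group it generates is not relatively compact.

\subsection{Reduction to one isometry}

\begin{lemma}\label{unbounded}
The group $G$ contains an unbounded element.
\end{lemma}

\begin{proof}
Suppose that some sequence $(f_k)$ has distinct poles. For large $k$, the map $\psi_k$ sends a fixed closed ball around $x_+$ into its interior. Then it preserves no positive density, and $f_k$ is unbounded.

Otherwise, take a sequence $(f_k)$ with both poles equal to $x_0$. For $g\in G$, the sequence $(gf_k)$ has poles $x_0$ and $g(x_0)$. Hence $G$ fixes $x_0$. An element with $\tau(x_0)\neq0$ is unbounded, so we may assume that $G$ fixes a point $p$ over $x_0$. By Lemma \ref{parallelism}, $G$ is then a closed non-compact subgroup of $Euc_n$.

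If the identity component $G^0$ is non-compact, it contains a closed subgroup isomorphic to $\R$. If $G^0$ is compact, $G$ acts on the affine subspace of fixed points of $G^0$ through an infinite discrete group of Euclidean isometries. By Bieberbach's theorem, this group has an element of infinite order.
\end{proof}

\subsection{The limit conformal structure near a fixed point}
We say that {\it $c(x)$ exists} if $(t,x)\in M$ for all sufficiently negative $t$, and if the conformal class of $h_{(t,x)}$ on $T_xL$ has a limit $c(x)$ as $t\to-\infty$.

\begin{proposition}\label{local}
Let $f$ be unbounded, and let $x_0$ be a fixed point of $\psi$ over which all points are umbilic. Then $c$ exists on a punctured neighbourhood of $x_0$, and extends to a smooth conformal structure near $x_0$. Its value at $x_0$ is the conformal class of $h$ along the leaf $\pi^{-1}(x_0)$.
\end{proposition}

We use charts of $L$ centred at $x_0$, in which the class of $h$ along this leaf is the standard one, and we take for $\nu$ a constant multiple of $|dx|$. Let $\gamma(t,x)$ be the matrix of $h$, rescaled to have determinant $1$. Then $\gamma(t,0)=\Id$, and the invariance of $h$ reads
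\begin{equation}\label{invariance}
\gamma(t,x)=e^{2\tau(x)}\,(d_x\psi)^T\,\gamma\big(t+\tau(x),\psi(x)\big)\,d_x\psi,
\end{equation}
where $\tau=-\frac1n\log|\det d\psi|$. For a field of matrices $\sigma$ which does not depend on $t$, we write $\psi^*\sigma$ for the same right-hand side. It is linear in $\sigma$.

\medskip
\textbf{Step 1}: The proposition holds if $\tau(0)\neq0$.

\begin{proof}
Replacing $f$ by its inverse, assume $\tau_0=\tau(0)>0$. By \eqref{invariance}, $d_0\psi=e^{-\tau_0}A$ with $A\in O(n)$. All its eigenvalues have the same modulus, less than $1$, so there is no resonance. A smooth contraction without resonance is smoothly linearizable \cite{St}. In a linearizing chart, $f(t,x)=(t+\tau_0,e^{-\tau_0}Ax)$. In particular the leaf over $0$ is the whole line.

Fix $x$ near $0$. For very negative $t$, choose $k$ with $t+k\tau_0\in[0,\tau_0]$. As $t\to-\infty$, the point $f^k(t,x)\in\widehat M$ approaches the segment $[0,\tau_0]\times\{0\}\subset M$. Hence $(t,x)\in M$, and $\gamma(t,x)=A^{-k}\gamma(f^k(t,x))A^k$ tends to $\Id$.
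\end{proof}

From now on $\tau(0)=0$. Let $\iota(x)=x/|x|^2$, and let $e$ be the first vector of the standard basis.

\medskip
\textbf{Step 2}: In a suitable chart, $\psi$ has the same $2$-jet at $0$ as $x\mapsto\iota(A\iota(x)+e)$, where $A\in O(n)$ and $Ae=e$.

\begin{proof}
Choose a local section through a point $p$ over $x_0$, and normal coordinates for the metric induced on it. With $\nu=|dx|$ we have $p=(0,0)$, and the differential of $\gamma$ vanishes at $p$. So \eqref{invariance} gives $e^{2\tau}(d\psi)^Td\psi=\Id+O(|x|^2)$. Differentiating this relation shows, as in the computation of Christoffel symbols, that the $2$-jet of $\psi$ is determined by $A=d_0\psi\in O(n)$ and by $d_0\tau$. It is therefore the $2$-jet of the M\"obius map $x\mapsto\iota(A\iota(x)+v)$, where $d_0\tau=2\langle A\,\cdot,v\rangle$.

If $w\mapsto Aw+v$ had a fixed point, the differentials $d_pf^k$ would be bounded. By Lemma \ref{parallelism}, $f$ would not be unbounded. So this Euclidean motion has no fixed point, and a similarity conjugates it to one with $v=e$ and $Ae=e$. Through $\iota$, this similarity gives the required change of chart.
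\end{proof}

We keep this chart, and scale $\nu$ so that $(0,0)\in M$.

\medskip
\textbf{Step 3}: There is a smooth conformal structure $\hat\gamma$ near $0$, with $\hat\gamma(0)=\Id$, such that $\psi^*\hat\gamma-\hat\gamma$ vanishes to infinite order at $0$.

\begin{proof}
Let $I$ be the interval of those $t$ with $(t,0)\in M$. Let $\cE$ be the space of functions spanned by $1$ and the $t^ae^{\lambda t}$, where $a\geq 0$ is an integer and $\lambda>0$. It is stable under differentiation. Moreover, if $\lambda>0$ and $y'-\lambda y\in\cE$, then $y\in\cE$. We claim that all Taylor coefficients of $\gamma(t,\cdot)$ at $0$, as functions of $t\in I$, belong to $\cE$.

Fix a large integer $m$. The $m$-jets of diffeomorphisms fixing $0$, with orthogonal linear part, form a real linear algebraic group. Consider those which satisfy \eqref{invariance} modulo $O(|x|^m)$ for all $t\in I$. For each $t$ this condition is polynomial in the jet, so they form an algebraic subgroup. This subgroup contains the jet of $\psi$. Hence it contains the unipotent part of this jet, and the one-parameter unipotent group through it. Let $Y$ be a polynomial vector field generating that group. The Jordan decomposition is compatible with the projection to $2$-jets, so Step 2 gives
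$$Y=Y_2+O(|x|^3),\qquad Y_2=\iota_*e=|x|^2e-2x_1x .$$
Differentiating \eqref{invariance} along the one-parameter group, we get
\begin{equation}\label{infinitesimal}
\partial_Y\gamma+(dY)^T\gamma+\gamma\,dY-\frac{\operatorname{div}Y}{n}\,(2\gamma+\partial_t\gamma)=O(|x|^m).
\end{equation}

Write $x=(x_1,x')$. We have $\operatorname{div}Y_2=-2nx_1$ and $dY_2=\Theta-2x_1\Id$, where $\Theta=2(ex^T-xe^T)$ is skew-symmetric and linear in $x'$. The contribution of $Y_2$ to \eqref{infinitesimal} is therefore
$$x_1\big(2\partial_t-x_1\partial_{x_1}-2x'\cdot\partial_{x'}\big)\gamma+|x'|^2\partial_{x_1}\gamma+[\gamma,\Theta].$$
Let $\gamma_{j,d}$ be the part of the Taylor series of $\gamma$ which has degree $j$ in $x$ and degree $d$ in $x'$. For $1\leq j<m-1$, take in \eqref{infinitesimal} the terms of degree $j+1$ in $x$ and $d$ in $x'$. They express the coefficients of
$$(2\partial_t-j-d)\,\gamma_{j,d}$$
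as constant linear combinations of the coefficients of $\gamma_{j,d-1}$, of $\gamma_{j,d-2}$, and of the $\gamma_{i,d'}$ and $\partial_t\gamma_{i,d'}$ with $i<j$. Since $\gamma_{0,0}=\Id$ and $j+d>0$, the claim follows by induction on $j$, and for fixed $j$ on $d$.

Now expand \eqref{invariance} in powers of $x$. Each coefficient gives an identity between elements of $\cE$. It holds on $I$, hence on $\R$. As $t\to-\infty$, an element of $\cE$ has a limit, and its derivatives tend to $0$. So the coefficients of $\gamma$ tend to those of a formal series which is symmetric, has determinant $1$, and is fixed by $\psi^*$. By Borel's lemma, this is the Taylor series of a smooth conformal structure.
\end{proof}

\textbf{Step 4}: The proposition holds if $\tau(0)=0$.

\begin{proof}
We imitate the construction of Fatou coordinates at a parabolic fixed point. Put $w=\iota(x)$ and $\Psi=\iota\psi\iota$. By Step 2, for large $|w|$,
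$$\Psi(w)=Aw+e+\varepsilon(w),\qquad |d^m\varepsilon(w)|\leq C_m|w|^{-1-m}\quad(m\geq0).$$
To see this, rescale an annulus $|w|\sim\rho$ to unit size. The remainder $O(|x|^3)$ of $\psi$ then becomes $O(\rho^{-2})$ in every $C^m$ norm.

Choose $R$ so large that $|\varepsilon|\leq1/4$ on $|w|\geq R/4$, and let
$$V_\pm=\{\,|w|>R,\ \pm\langle w,e\rangle>-|w|/2\,\}.$$
For $w\in V_+$ and $k\geq0$, we have $|A^kw+ke|\geq(|w|+k)/2$. By induction, the points $w_k=\Psi^k(w)$ satisfy $|w_k-A^kw-ke|\leq k/4$, whence
\begin{equation}\label{escape}
|w_k|\geq(|w|+k)/4 .
\end{equation}
For $m\geq1$, the sums $\sum_k|d^m\varepsilon(w_k)|$ are thus bounded on $V_+$. It follows that $d\Psi^k$ and its inverse are bounded on $V_+$, uniformly in $k$. The same holds for each $d^m\Psi^k$, by induction on $m$. Indeed, $d^m\Psi^{k+1}$ is the sum of $d\Psi(w_k)\,d^m\Psi^k$ and of products of some $d^i\varepsilon(w_k)$, $i\geq2$, with derivatives of $\Psi^k$ of order less than $m$.

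In the coordinate $w$, the field $\sigma=\Psi^*\hat\gamma-\hat\gamma$ decreases faster than any power of $|w|$, and so do all its derivatives. By \eqref{escape} and the bounds above,
$$(\Psi^k)^*\hat\gamma=\hat\gamma+\sum_{j<k}(\Psi^j)^*\sigma$$
converges smoothly on $V_+$ to a conformal structure $c_+$. Moreover $c_+-\hat\gamma$ and all its derivatives decrease faster than any power of $|w|$.

Fix $x=\iota(w)$ with $w\in V_+$, and write $f^k(t,x)=(t+T_k,\psi^k(x))$. Since $\psi^k=\iota\Psi^k\iota$, we have $T_k=2\log(|w_k|/|w|)+O(1)$, which tends to $+\infty$. The increments $T_{k+1}-T_k=\tau(\psi^k(x))$ tend to $0$. For $t<0$, let $k=k(t)$ be the first integer with $t+T_k\geq0$. As $t\to-\infty$, we get $k\to\infty$ and $f^k(t,x)\to(0,0)\in M$. In particular $(t,x)\in M$ for very negative $t$.

Both $\gamma(f^k(t,x))$ and $\hat\gamma(\psi^k(x))$ tend to $\Id$. Pulling back by $\psi^k$, the eigenvalues of $\gamma(t,x)$ with respect to $((\psi^k)^*\hat\gamma)(x)$ tend to $1$. So $c(x)$ exists and equals $c_+(x)$.

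After increasing $R$, the same argument applies to $f^{-1}$ on $V_-$. The sets $\iota(V_\pm)$ cover a punctured neighbourhood of $0$. On it, $c$ exists and is smooth, and all derivatives of $c-\hat\gamma$ are $O(|x|^m)$ for every $m$. Hence $c$ extends smoothly, with $c(0)=\Id$.
\end{proof}

\subsection{End of the proof}
Let $f$ be unbounded, as given by Lemma \ref{unbounded}. By Corollary \ref{poles}, some sequence of powers of $f$ has poles $x_\pm$, and all points over them are umbilic. Since $\psi$ commutes with its powers, it fixes $x_+$ and $x_-$. So Proposition \ref{local} applies at both poles.

Any other point of $L$ is sent by a power of $\psi$ into an arbitrarily small punctured neighbourhood of $x_+$. Hence $c$ exists and is smooth on $L\setminus\{x_-,x_+\}$, and it extends smoothly to $L$. It is $G$-invariant, by its definition and by continuity.

The manifold $L$ is compact, and the conformal group of $(L,c)$ is not, because it contains a sequence with poles. By the Ferrand--Obata theorem, $(L,c)$ is the round sphere. A positive density determines a unique scalar product in the class $c$. This identifies $\widehat M$ with $Co^{n+1}$, and $G$ with a subgroup of $O^+(1,n+1)$. The subgroup is closed, since by Corollary \ref{poles} a divergent sequence of $G$ cannot converge in $O^+(1,n+1)$.

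The M\"obius map $\psi$ is now loxodromic or parabolic, with fixed points $x_\pm$. In the first case, the leaves over $x_\pm$ are whole generators. In the second case, $x_+=x_-$. So at most one leaf fails to reach the vertex.

It remains to prove the last assertion. Let $\delta(v)$ be the largest of the numbers $|\log\lambda|$, where $\lambda$ runs over the eigenvalues of $h$ with respect to $h_0$ at $v$. The function $\delta$ is continuous and $G$-invariant on $M$. Since $h$ and $h_0$ define the same densities, $\delta$ vanishes over $x_\pm$, by Proposition \ref{local}.

Use the coordinates given by a section contained in $M$. Let $v_i=(t_i,x_i)\in M$, with $t_i\to-\infty$ and $x_i\neq x_\pm$. Away from the generators over $x_\pm$, the $t$-coordinate of $f^k(v)$ tends to $+\infty$ as $|k|\to\infty$, locally uniformly in $v$. Let $k_i\geq0$ be the first integer for which $u_i=f^{k_i}(v_i)$ has $t\geq0$. As $\tau$ is bounded, $k_i\to\infty$, and $(u_i)$ stays in a compact subset of $Co^{n+1}$.

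Let $u=(t,x)$ be a limit point of $(u_i)$. Since $f^{-k_i}(u_i)$ tends to the vertex, $x$ is one of the fixed points $x_\pm$. Then $0\leq t\leq\tau(x)$, by the choice of $k_i$. So $u$ lies between $(0,x)$ and $f(0,x)$, and belongs to $M$. We have $\delta(u)=0$, and therefore $\delta(v_i)=\delta(u_i)\to0$. $\Box$

\subsection{Proof of Corollary \ref{cocompact}}
In the first case, Theorem \ref{main} applies. The invariant field $X$ is complete by cocompactness, so $M=Co^{n+1}$. Let $v\in M$. For each $s>0$, some $g_s\in G$ sends $e^sv$ into a fixed compact set. Then $g_sv$ tends to the vertex as $s\to\infty$, and $\delta(v)=\delta(g_sv)\to0$. Thus $h=h_0$.

In the second case, if $G$ is not compact, it acts non-properly by Lemma \ref{meet}. $\Box$

\section{Proof of Theorem \ref{models}}

\subsection{Reduction lemma}
A pseudogroup $\cP$ can be restricted to any open set $V$, by keeping the elements whose domain and range lie in $V$. Let us call $\cP$ {\it essential} if its restriction to no non-empty open set preserves a Riemannian metric.

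A metric which is invariant on $V$ spreads to an invariant metric on the $\cP$-saturation of $V$. Let $M_1$ be the union of a maximal family of disjoint invariant open sets carrying invariant metrics. Then $\cP$ is essential on $M\setminus\overline{M_1}$. Let $M_2$ be the set of points of $M\setminus\overline{M_1}$ which have a neighbourhood as in the theorem. It is open and invariant. To prove that it is dense in $M\setminus\overline{M_1}$, it is enough to show:

\medskip
{\it If $\cP$ is essential on $M$, some non-empty open subset of $M$ is of one of the three types.}
\medskip

For this we may shrink $M$ as often as we wish. We may also pass to a double cover on which $\cP$ acts, commuting with the deck involution. The lifted pseudogroup is still essential. Indeed, if it preserves a metric on a saturated open set $V$, then either $V$ projects injectively, or we can average the metric on the intersection of $V$ with its image under the involution.

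If $S=0$, the metric is basic. We may therefore assume that $S$ vanishes nowhere and that $\cP$ preserves $X$, normalized by $\tr S^2=1$. Among all invariant affine subbundles of $\cA$ over non-empty open sets, choose one of minimal rank. Call it $\cA'$, and shrink $M$ to its base. Its direction $K\subset Q$ is non-zero, because $\cP$ is essential.

\begin{lemma}\label{principle}
An invariant smooth map from $\cA'$ to a tensor bundle of $Q$ which is affine on each fibre is constant on each fibre.
\end{lemma}

\begin{proof}
Otherwise, consider the open set where the linear part of the map has maximal rank. Over it, the points of each fibre at which the norm of the map is minimal form an invariant affine subbundle of smaller rank.
\end{proof}

By Lemmas \ref{variation} and \ref{principle}, every invariant tensor $T$ of $Q$ satisfies
\begin{equation}\label{constraint}
\langle a,v\rangle\,\dot T+(a\wedge Sv)\cdot T=0\qquad(a\in K,\ v\in Q).
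\end{equation}
In particular, {\it invariant functions are constant along null leaves}. Also, Lemma \ref{algebra} applies to every non-zero $a\in K$. The set where $\langle S\,\cdot,\cdot\rangle$ vanishes on some hyperplane is closed, and (I) cannot hold on it. So we may assume that (I) holds everywhere, or that (II) holds everywhere.

\subsection{Case (I): the lightcone}
After shrinking $M$ and multiplying $X$ by a constant, $S$ is the projection on a subbundle $E\supset K$ of rank $k\geq2$. Let $F=E^\perp$. Since $L_XS=0$, both bundles come from the local leaf space, and in coordinates $h=e^{2t}g_E\oplus g_F$.

Take $v=a$ in \eqref{constraint}, and then any $v\in E$. We see that every invariant tensor is annihilated by the $a\wedge v$, $v\in E$, hence by the Lie algebra $\mathfrak{so}(E)$ which they generate. This applies to $\nabla^\theta S$ for $\theta\in\cA'$, which does not depend on $\theta$ and is therefore invariant. For any other screen, the derivative of $S$ differs from this one by a tensor $v\mapsto[a'\wedge Sv,S]$. Only the component of $a'$ in $F$ contributes, so the difference is $\mathfrak{so}(E)$-invariant as well. Hence $\nabla S$ is $\mathfrak{so}(E)$-invariant for the Levi-Civita connection $\nabla$ of $g_E\oplus g_F$.

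For sections $v,w$ of $F$, the $E$-component of $\nabla_vw$ is $-(\nabla_vS)w$. It is fixed by $\mathfrak{so}(E)$, so it vanishes. Thus $F$ is integrable, with totally geodesic leaves. For sections $v,w$ of $E$, the $F$-component of $\nabla_vw$ is $(\nabla_vS)w$. By invariance, its symmetric part is $g_E(v,w)$ times a fixed vector. Its antisymmetric part is the integrability tensor of $E$, up to a factor $2$. The squared $h$-norm of that tensor is an invariant function on $M$ which is proportional to $e^{-4t}$ along null leaves, so it vanishes. Thus $E$ is integrable, with totally umbilic leaves.

In coordinates $(x,y)$ adapted to $E\oplus F$, these properties mean that $g_E=e^{2u(x,y)}g_1(x)$ and $g_F=g_2(y)$. Replacing $t$ by $t+u$, we get
$$h=e^{2t}g_1(x)\oplus g_2(y).$$
Local isometries preserve $E$ and $F$, and induce local conformal maps of $g_1$. For $k\geq4$, the squared $h$-norm of the Weyl tensor of $g_1$ is therefore an invariant function. It is proportional to $e^{-4t}$, so it vanishes. For $k=3$, the same holds for the Cotton tensor, with $e^{-6t}$. For $k=2$, there are isothermal coordinates. In all cases $g_1$ is conformally flat, and $e^{2t}g_1$ is locally the metric of $Co^{k+1}$.

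\subsection{Case (II): jet spaces}
A non-zero quadratic form vanishes on at most two hyperplanes, so $K$ has rank $1$. On a double cover, $\cP$ preserves a unit section $\alpha$ of $K$, which we regard as a $1$-form on $M$.

Let us call {\it shear structure} on a manifold the following data:
\begin{itemize}
\item a nowhere vanishing $1$-form $\alpha$;
\item a Euclidean metric $g$ on $\cD=\ker\alpha$, and a unit section $X$ of $\cD$;
\item a bundle $\cZ\subset TM$ of affine lines with direction $\R X$, on which $\alpha=1$.
\end{itemize}
In our situation, all $\theta\in\cA'$ have the same restriction to $\cD$. We put $g=(h+\theta^2)|_\cD$, and let $\cZ$ consist of the vectors $Z$ with $h(Z,\cdot)=\alpha$. This shear structure is $\cP$-invariant, and it determines $h$. We call a tensor field of the bundle $\cD$ a {\it $\cD$-tensor}.

\begin{proposition}\label{shear}
Let $\cP$ be an essential pseudogroup preserving a shear structure on a manifold $M$. Then some non-empty open subset of $M$ can be identified with an open subset of $J^r\times\R^l$ ($r\geq0$) or of $J^r_*\times\R^l$ ($r\geq1$), in such a way that:
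\begin{itemize}
\item $\cD=\ker dx$, and $X$ is in the direction of the last jet coordinate;
\item the fields $\xi_\varphi$ preserve the shear structure, and every $\cP$-invariant $\cD$-tensor defined on $M$.
\end{itemize}
\end{proposition}

This proposition ends the proof of Theorem \ref{models}. Indeed, write $h$ in terms of the invariant forms of \S\ref{jets}. Its coefficients are annihilated by all the $\xi_\varphi$, so locally they depend only on $(x,z)$ in the first case, and only on $z$ in the second. The value $r=0$ would give a basic metric.

We prove the proposition by induction on $\dim M$. Since $\cP$ is essential, $\cZ$ has no invariant section over a non-empty open set. As in Lemma \ref{principle}, it follows that:
\begin{itemize}
\item[$(*)$] an invariant map from $\cZ$ to a tensor bundle of $\cD$ which is affine on each fibre is constant on each fibre.
\end{itemize}
From now on, $\theta$ denotes the form $g(X,\cdot)$ on $\cD$.

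\medskip
\textbf{Step 1}: The distribution $\cD$ is integrable.

\begin{proof}
For a section $Z$ of $\cZ$, extend $\theta$ to a form $\theta_Z$ on $M$ by $\theta_Z(Z)=0$. Then $\theta_{Z+vX}=\theta_Z-v\alpha$, so
$$d\theta_{Z+vX}|_\cD=d\theta_Z|_\cD-v\,d\alpha|_\cD .$$
Thus $d\theta_Z|_\cD$ at $p$ is an affine function of $Z_p$. By $(*)$, $d\alpha|_\cD=0$.
\end{proof}

Shrink $M$ so that $\alpha=e^sdx$. In Steps 2 and 3, the differentials of functions and of $\cD$-tensors are taken along the leaves of $\cD$.

If $\alpha(Z)=1$, the flow of $e^sZ$ permutes these leaves. For a $\cD$-tensor $T$ we may thus put
$$\cL_ZT=e^{-s}L_{e^sZ}T .$$
This does not depend on the choice of $x$, since functions of $x$ are constant on the leaves.

\medskip
\textbf{Step 2}: After shrinking $M$, there is a field $\xi=uX$, with $u>0$, which preserves every invariant $\cD$-tensor.

\begin{proof}
Let $\beta=i_Xd\theta$. For any function $u$,
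$$\cL_{Z+e^{-s}uX}\,T=\cL_ZT+e^{-s}L_{uX}T,\qquad L_{uX}\theta=du+u\beta .$$
So through each point of $\cZ_p$ there is a section $Z$ with $\cL_Z\theta=0$ at $p$, and its $1$-jet at $p$ along $\cD$ is unique. We call such a section {\it adapted at $p$}. Two sections adapted at $p$ differ by $e^{-s}uX$, where $du+u\beta=0$ at $p$. Under this condition, $L_{uX}T$ at $p$ is $u(p)$ times a fixed tensor.

Consequently, computing $\cL_ZT$ at $p$ with adapted sections defines a map on $\cZ$ which is affine on each fibre. It is invariant if $T$ is. By $(*)$, for every invariant $T$,
$$du+u\beta=0\ \text{ at }p\quad\Longrightarrow\quad L_{uX}T=0\ \text{ at }p .$$
Take $T=d\theta$. Then $L_{uX}T=du\wedge\beta+u\,d\beta$, which equals $u\,d\beta$ at $p$. So $\beta$ is closed along the leaves, and the equation $du+u\beta=0$ has a smooth positive local solution.
\end{proof}

The relation $d\alpha=ds\wedge\alpha$ shows that the $\cD$-tensor $ds$ is invariant, and so is the function $\mu=Xs$. For a section $Z$ of $\cZ$ we have $\alpha([X,Z])=-\mu$. Hence there is a unique section $W$ of $\cD$, orthogonal to $X$, such that
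\begin{equation}\label{bracket}
[X,Z]\equiv-\mu Z+W\pmod X .
\end{equation}
It does not depend on $Z$, so it is invariant. After shrinking $M$, one of three cases occurs: $\mu$ vanishes nowhere; $\mu=0$ and $W=0$; or $\mu=0$ and $W$ vanishes nowhere.

\medskip
\textbf{Step 3}: If $\mu$ vanishes nowhere, the model is $J^1_*\times\R^l$.

\begin{proof}
Since $\xi$ preserves $ds$, the function $\xi s$ depends locally only on $x$. Dividing $\xi$ by it, we get $\xi=X/\mu$. Put $Z'=Z-W/\mu$. The invariant field $W/\mu$ commutes with $\xi$, so \eqref{bracket} gives $[\xi,e^sZ']\equiv0$ modulo $X$. Thus $e^sZ'$ projects to the local space of $X$-orbits. Straightening its projection, we get coordinates $(x,s,z)$ in which $\xi=\partial_s$ and $Z'\equiv e^{-s}\partial_x$ modulo $X$.

Consider the fields $Z''$ such that $Z''\equiv Z'$ modulo $X$ and $\cL_{Z''}ds=0$. This family is invariant, and consists of the fields $e^{-s}(\partial_x+a(x)\partial_s)$. Let $T$ be an invariant $\cD$-tensor. Since $L_{\partial_s}T=0$, the tensor $\cL_{Z''}T=e^{-s}L_{\partial_x}T$ does not depend on $Z''$. So it is invariant, and is preserved by $\partial_s$. But $L_{\partial_x}T$ is preserved by $\partial_s$ too. Therefore $L_{\partial_x}T=0$.

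Put $x_1=e^{-s}$. Then $\xi_\varphi=\varphi(x)\partial_x-\varphi'(x)\partial_s$. This field preserves all invariant $\cD$-tensors, among them $g$, $X$ and $W/\mu$. It also preserves $\alpha=dx/x_1$, and the class of $x_1\partial_x$ modulo $X$. Hence it preserves $\cZ$.
\end{proof}

\textbf{Step 4}: If $\mu=0$ and $W=0$, the model is $J^0\times\R^l$.

\begin{proof}
Choose coordinates $(x,y_0,z)$ with $\xi=\partial_{y_0}$. The fields $\xi_\varphi=\varphi(x)\xi$ preserve all invariant $\cD$-tensors. They preserve $\alpha$ because $\mu=0$, and $\cZ$ because of \eqref{bracket}.
\end{proof}

If $\dim M=2$, then $W=0$, so these two steps start the induction.

\medskip
\textbf{Step 5}: If $\mu=0$ and $W$ vanishes nowhere, the proposition follows from the induction hypothesis.

\begin{proof}
Shrink $M$ to a flow box for $\xi$, and let $\pi:M\to\bar M$ be the projection on its orbit space. The field $\xi$ preserves $\alpha$, $g$ and $W$. So $\alpha$ descends to a form $\bar\alpha$, the metric of $\cD/\R X$ descends to a metric $\bar g$ on $\bar\cD=\ker\bar\alpha$, and $W/|W|$ descends to a unit field $\bar X$.

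Put $j(p)=\pi_*Z_p\in T_{\pi(p)}\bar M$. By \eqref{bracket}, when $p$ runs along a $\xi$-orbit, $j(p)$ moves with non-zero speed on an affine line with direction $\R\bar X$. These lines form a bundle $\bar\cZ$. We have obtained a shear structure on $\bar M$, and an open embedding $j:M\to\bar\cZ$. The germs of elements of $\cP$ induce germs of automorphisms of this structure. They generate a pseudogroup $\bar\cP$, and $j$ is equivariant.

The pseudogroup $\bar\cP$ is essential. Otherwise, on some open set, it would preserve a Riemannian metric, hence the section $\bar Z$ of shortest vectors of $\bar\cZ$. Writing $j=\bar Z+v\bar X$ would define an invariant function $v$ on an open subset of $M$, with $Xv\neq0$. The condition $Zv=0$ would then single out an invariant section of $\cZ$.

By induction, an open subset $\bar V$ of $\bar M$ lies in a model of some order $r$. The fields $\xi_\varphi$ preserve its shear structure, so they lift to $\bar\cZ|_{\bar V}$. Recall that the model of order $r+1$ is the bundle of the vectors $\Delta$, whose fibres are affine lines with direction $\R\bar X$. The function $\lambda=\bar\alpha(\Delta)$ is well defined on $\bar V$ and vanishes nowhere. For $\bar Z\in\bar\cZ$, the vector $\bar Z-\Delta/\lambda$ belongs to $\bar\cD$, and its component $U$ orthogonal to $\bar X$ depends only on the base point. Both $\lambda$ and $U$ are preserved by the $\xi_\varphi$. So the map
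$$\Delta\mapsto\Delta/\lambda+U$$
identifies the model of order $r+1$ over $\bar V$, equivariantly, with $\bar\cZ|_{\bar V}$. Through $j$, the set $\pi^{-1}(\bar V)$ becomes an open subset of this model. There $\cD=\ker dx$, and $X$ is in the direction of the last jet coordinate. The $\xi_\varphi$ preserve $\alpha=\pi^*\bar\alpha$. They preserve $\cZ$ as well, since $\cZ_p=\pi_*^{-1}(j(p))$.

It remains to treat an invariant $\cD$-tensor $T$ on $M$; this includes $g$ and $X$. Translation by $\bar X$ defines a vertical field $\hat X$ on $\bar\cZ$. The $1$-jets of adapted sections of $\bar\cZ$, as in Step 2, define a complement of $\R\hat X$ in $\cD$. We get an isomorphism
$$\cD\simeq\pi^*\bar\cD\oplus\R ,$$
which depends only on the shear structure of $\bar M$. It is preserved by $\cP$ and by the $\xi_\varphi$. Being $\cP$-invariant, it is also preserved by $\xi$.

Since $L_\xi T=0$, the components of $T$ in this splitting are pull-backs of $\bar\cD$-tensors on $\bar M$. These are $\bar\cP$-invariant, so the $\xi_\varphi$ preserve them, by the induction hypothesis. Hence the $\xi_\varphi$ preserve $T$.
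\end{proof}

This proves Proposition \ref{shear} and Theorem \ref{models}. $\Box$

\subsection{Proof of Corollary \ref{homogeneous}}
By transitivity, $M_1$ is empty and the same local model occurs at all points. Assume that it is $Co^{k+1}\times N$. A local isometry of such a product preserves $E$, $F$, and the field $X$ for which $S$ is a projection. On the leaf space it is thus the product of a conformal map and an isometry, and $\tau$ is determined by the conformal factor. So it is a product of local isometries of the two factors. Consequently $M$ has two complementary $G$-invariant foliations, and local submersions to $Co^{k+1}$ whose fibres are the leaves of the Riemannian factor.

For $k\geq3$, these submersions differ locally by elements of $O^+(1,k+1)$, by Liouville's theorem. For $k=2$, the Lie algebra of $G$ induces a finite-dimensional algebra of local holomorphic fields on $\Sph^2$. It is transitive on the cone, so its real dimension is at least $3$. By Lie's classification, its complex span has the basis $\partial_\zeta,\zeta\partial_\zeta$ or $\partial_\zeta,\zeta\partial_\zeta,\zeta^2\partial_\zeta$ in some local coordinate $\zeta$. We keep only the submersions given by such coordinates. They form a $G$-invariant family, and again they differ by elements of $O^+(1,3)$.

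Let $\widetilde M$ be the universal cover, and $\widetilde G$ the group of all lifts of elements of $G$. Its identity component $\widetilde G^0$ is transitive. The submersions glue to a developing map $d:\widetilde M\to Co^{k+1}$, equivariant under a homomorphism $\rho:\widetilde G\to O^+(1,k+1)$. By homogeneity, $d$ is a fibration onto an open orbit $O$ of $\rho(\widetilde G^0)$. The invariant field $X$ is complete, so $O$ is the cone over an open set $\Omega\subset\Sph^k$.

For each $v\in O$, some element of $\rho(\widetilde G^0)$ sends $v$ to $2v$. It is loxodromic, with attracting point $[v]\in\Omega$. The closed invariant set $\Sph^k\setminus\Omega$ can then contain only its repelling point. If this set is not empty, $\rho(\widetilde G)$ lies in the similarity group of $\Omega\simeq\R^k$, which preserves the Riemannian metric $dt^2+e^{2t}|dx|^2$ on $O$. Adding the metric of the Riemannian factor, we would get a $G$-invariant Riemannian metric on $M$. Therefore $O=Co^{k+1}$.

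The cone is simply connected, so the fibres of $d$ are connected. They are complete, by homogeneity. Take a local section of $d$ tangent to the lightlike factor. The local product structure allows us to push it along geodesics of the fibres, and to get such a section, with the same domain, through every point of a fibre. So the leaves of the lightlike factor are coverings of $Co^{k+1}$, and $\widetilde M=Co^{k+1}\times\widetilde N$.

Finally, the deck group commutes with $\widetilde G^0$. Its image under $\rho$ therefore fixes the attracting points of all the loxodromic elements above, that is, every point of $\Sph^k$. So the deck group acts on $\widetilde N$ only, and $M=Co^{k+1}\times N$. $\Box$

\section{Proof of Theorem \ref{compact}}

Let $C\subset M$ be the set where $\tr S=0$. It is compact and invariant. It is not empty. Indeed, on a finite cover where $Q$ and $T\cN$ are oriented, let $\operatorname{vol}$ be the $n$-form given by the volume of $Q$. Then $i_Xd\operatorname{vol}=(\tr S)\operatorname{vol}$, and the exact form $d\operatorname{vol}$ of top degree must vanish somewhere.

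On $C$, the operator $S$ is not a multiple of a projection. By Corollary \ref{screen}, there is an invariant Riemannian metric near $C$. Over $C$, the frames of $P$ which are orthonormal for this metric form a non-empty compact invariant set. Since $\Iso(M,h)$ acts properly on $P$, it is compact.

For the last assertion, consider the metric $dx^2+\omega_0^2$ on $J^1$, whose shape operator has rank $2$. The time-one maps of $\partial_x$, $\xi_1$ and $\xi_x$ generate an integer Heisenberg group, and the quotient is a closed lightlike manifold. All the $\xi_\varphi$ with $\varphi$ of period $1$ descend to it, so its isometry group is infinite-dimensional. $\Box$

\subsubsection{Some remaining questions}
Theorem \ref{models} gives no information on the nowhere dense complement of $M_1\cup M_2$, and the example of \S\ref{deformed} shows that non-properness can be concentrated there. Theorem \ref{main} deals with this set for simple generic manifolds. Is there an analogue, with $Co^{k+1}\times N$ as a model, when $S$ is only assumed to have rank at least $3$? It would also be interesting to have a global description of the homogeneous spaces which are locally of jet type.

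\end{document}
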